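\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fW}{\mathfrak W}
\newcommand{\bD}{\mathbf D}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
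\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[The symplectic form and the movable cone]
{The symplectic form and the movable cone of moduli spaces
on an abelian surface.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yoshioka's description of the movable cone
of the albanese fiber of a Bridgeland moduli space on an abelian surface.
The classification of walls by codimension is replaced with one inequality,
which comes from the additivity of Mukai's $2$-form.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex abelian surface. Bridgeland \cite{Br2} attached a
stability condition $\sigma_{(\beta,\omega)}$ to each
$(\beta,\omega)\in\NS(X)_\R\times\Amp(X)_\R$.
Minamide, Yanagida and Yoshioka \cite{MYY1}, \cite{MYY2} constructed the
moduli spaces $M_{(\beta,\omega)}(v)$ of stable objects and analyzed their
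wall-crossing. From this analysis, Yoshioka \cite{Y} determined the movable
cone of the albanese fiber $K_{(\beta,\omega)}(v)$.
This note contains a simpler proof of his theorem.

To state it, let $\Lambda:=\Z\oplus\NS(X)\oplus\Z$ be the algebraic Mukai
lattice. Orthogonal complements are taken in $\Lambda_\R$.
We fix a primitive $v\in\Lambda$ with $2\ell:=\langle v^2\rangle\ge6$, and set
\begin{align*}
\fW&:=\{w\in\Lambda\mid\langle w^2\rangle\ge0,\
\langle(v-w)^2\rangle\ge0,\ \langle w,v-w\rangle>0\},\\
\fI_r&:=\{u\in\Lambda\mid u\text{ is primitive},\
\langle u^2\rangle=0,\ \langle u,v\rangle=r\},\qquad
\fI:=\fI_0\cup\fI_1\cup\fI_2 .
\end{align*}
We also fix $(\beta,\omega)$ and define $\eta,\xi\in\Lambda_\R$ by
\begin{equation}\label{eq:xi}
\eta+\sqrt{-1}\,\xi:=
e^{\beta+\sqrt{-1}\omega}\big/\langle e^{\beta+\sqrt{-1}\omega},v\rangle .
\end{equation}
Then $\langle\eta,v\rangle=1$,
$\langle\xi,v\rangle=\langle\xi,\eta\rangle=0$ and
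$\langle\xi^2\rangle=\langle\eta^2\rangle>0$.
For $\omega=tH$, expanding \eqref{eq:xi} shows that $\xi$ is a positive
multiple of the vector $\xi(\beta,H,t)$ of \cite{Y}.
Let $P^+$ be the component of $\{x\in v^\perp\mid\langle x^2\rangle>0\}$
containing $\xi$. The sets $w^\perp\cap P^+$ ($w\in\fW$) are the \emph{walls},
and a point of $P^+$ is \emph{general} if it lies on no wall.

We assume that $\xi$ is general. We write $K:=K_{(\beta,\omega)}(v)$, and
$\theta:\Lambda\cap v^\perp\to\NS(K)$ for Mukai's isometry.
As in \cite{Y}, $\Mov(K)\subset\NS(K)_\R$ is the cone generated by the divisors
whose base locus has codimension at least $2$.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $\cD$ be the component of $P^+\setminus\bigcup_{u\in\fI}u^\perp$
which contains $\xi$. Then
\[
\overline{\Mov(K)}=\theta(\overline{\cD}),\qquad
\theta(\Lambda\cap\overline{\cD})\subset\Mov(K).
\]
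\end{thm}

This is \cite[Thm.~1.2]{Y}. Theorem \ref{thm:main} also gives the
divisorial contractions on the boundary of $\cD$ and the divisibility of their
exceptional divisors, as in \cite[Thm.~4.31]{Y}.

The main point is the following. Suppose that a very general member of a
subvariety of codimension $c$ in the moduli space becomes strictly
semi-stable, with stable factors of Mukai vectors $v_1,\dots,v_n$.
On this subvariety, the symplectic form is the sum of the $2$-forms of the
factors. Comparing ranks, we get
\begin{equation}\label{eq:key}
\sum_{i=1}^n\bigl(\langle v_i,v-v_i\rangle-2\bigr)\le 2c-2 .
\end{equation}
Inside $\cD$ every term on the left is positive, so no divisor is ever
destabilized. This treats all decompositions of $v$ and all intersections of
walls at once. On the boundary of $\cD$, the divisors that we need are read off
from a two-term complex, the Fourier--Mukai transform of the universal family.

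The plan of attaching a birational model to each chamber is that of
\cite{Y} and of Bayer and Macr\`i \cite{BM1}, \cite{BM2}.
Transforming by an isotropic vector on a wall is an idea of
\cite{MYY1}, \cite{MYY2}.
The $2$-form is Mukai's \cite{Mu2}. Bounding a dimension by the rank of a
$2$-form goes back to Mumford \cite{Mum}. Arguments of this kind appear in the
semismallness of symplectic resolutions \cite{Ka} and, for moduli of sheaves,
in \cite{OG}. Our contribution is to use this idea in place of the
classification of walls, and to treat the boundary directly.

Section \ref{sect:pre} lists the results that we quote.
In section \ref{sect:cone}, we prove \eqref{eq:key} and deduce
$\theta(\overline\cD)\subset\overline{\Mov(K)}$.
In section \ref{sect:FM}, we study the boundary and finish the proof.
Section \ref{sect:relation} compares it with the earlier proofs.
No result of \cite{Y} is used.

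\section{Preliminaries}\label{sect:pre}

\subsection{Notation.}
The Mukai pairing is
$\langle(x_0,x_1,x_2),(y_0,y_1,y_2)\rangle=(x_1,y_1)-x_0y_2-x_2y_0$.
It makes $\Lambda$ an even lattice of signature $(2,\rho)$, where
$\rho=\rk\NS(X)$. For $E,F$ in the bounded derived category $\bD(X)$, we have
$v(E)=\ch(E)$ and $\chi(E,F)=-\langle v(E),v(F)\rangle$.
We call $F$ \emph{semi-rigid} if $\Ext^i(F,F)$ has dimension $1,2,1$ for
$i=0,1,2$ and vanishes otherwise.
The group $A:=X\times\Pic^0(X)$ acts on $\bD(X)$ by translations and tensor
products.

Universal families may be twisted by Brauer classes. We represent these by
cocycles of $N$-th roots of unity, and use the rational Chern character
$\ch(W):=\ch(W^{\otimes N})^{1/N}$ of a twisted bundle $W$
(cf.~\cite{HS}). The formulas of Riemann--Roch and Porteous remain valid in
rational cohomology, as one sees on a Brauer--Severi variety.

\subsection{Stability conditions.}
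We identify a central charge $\langle\Omega,\;\cdot\;\rangle$ with
$\Omega\in\Lambda_\C$. That of $\sigma_{(\beta,\omega)}$ is
$e^{\beta+\sqrt{-1}\omega}$.
Let $\Stab(X)^*$ be Bridgeland's component of the space of stability conditions.
\begin{enumerate}
\item[(S1)]
The central charge makes $\Stab(X)^*$ a covering space of a component of the
set of $\Omega$ whose real and imaginary parts span a positive definite plane.
Each point of $\Stab(X)^*$ is a $\widetilde{\GL}{}^+(2,\R)$-translate of some
$\sigma_{(\beta',\omega')}$ \cite[sect.~15]{Br2}.
In particular it is fixed by $A$.
\item[(S2)]
For a fixed object with primitive Mukai vector, stability is an open condition
on $\Stab(X)^*$, semi-stability is a closed condition, and the phase is
continuous (\cite[Prop.~8.1]{Br1}, \cite[Prop.~9.4]{Br2}).
\item[(S3)]
A stable object $F$ has $\dim\Ext^1(F,F)=\langle v(F)^2\rangle+2\ge2$
\cite[sect.~15]{Br2}. A semi-rigid object is stable for every stability
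condition \cite[Cor.~2.10]{HMS}.
\end{enumerate}

\subsection{Facts on irreducible symplectic manifolds.}
Let $N$ be a projective irreducible symplectic manifold with Beauville--Fujiki
form $q$. It is simply connected, so $\Pic(N)=\NS(N)$ and every morphism from
$N$ to an abelian variety is constant.
\begin{enumerate}
\item[(H1)]
Distinct prime divisors satisfy $q(D,D')\ge0$ \cite[Prop.~4.2]{Bo}.
Hence $q(D,\;\cdot\;)\ge0$ on $\overline{\Mov(N)}$ for every effective $D$.
\item[(H2)]
Let $L$ be a nef divisor with $q(L,L)>0$. A multiple of $L$ defines a
birational morphism, which contracts a prime divisor $D$ if and only if
$q(D,L)=0$. This follows from the base point free theorem
\cite[Thm.~3.3]{KM} and Fujiki's relation, by which $D\cdot L^{\dim N-1}$ is a
positive multiple of $q(D,L)$.
\item[(H3)]
Let $Y$ be an abelian surface and $\ell\ge3$. A fiber $N$ of the sum map
$\Hilb^\ell_Y\to Y$ is an irreducible symplectic manifold of dimension
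$2\ell-2$. The non-reduced subschemes form a prime divisor on $N$
\cite[sect.~7]{B}. It is the discriminant of the universal subscheme
$p:\Sigma\to N$, and has class $-2c_1(p_*\cO_\Sigma)$.
\end{enumerate}

\subsection{Moduli spaces.}
The first theorem provides the objects which appear in Theorem \ref{thm:intro}.

\begin{thm}[{\cite[Thm.~1.4, Rem.~4.10, Prop.~5.16]{MYY2},
\cite[sect.~4]{Y1}}]\label{thm:moduli}
Assume that $\sigma\in\Stab(X)^*$ has no strictly semi-stable object with Mukai
vector $v$.
\begin{enumerate}
\item[(1)]
The $\sigma$-stable objects with Mukai vector $v$ and a given phase form an
open subspace $M$ of the moduli space of simple complexes. It is a smooth
projective variety of dimension $2\ell+2$, with tangent spaces $\Ext^1(E,E)$ and
a twisted universal complex $\cE$.
\item[(2)]
The albanese map of $M$ is $\mathfrak a(E)=(\det\widehat E,\det E)$, where
$\widehat E$ is the transform of $E$ by the Poincar\'e bundle. It maps $M$ onto
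an $A$-torsor which depends only on $v$. Each fiber $N$ is an irreducible
symplectic manifold, and the action map $A\times N\to M$ is finite and
surjective.
\item[(3)]
Let $\varepsilon$ be the component of $\ch(\cE)$ in
$H^{2*}(X,\Q)\otimes H^2(N,\Q)$. Then
$\theta(z):=-\langle z,\varepsilon\rangle$ defines a bijective isometry
$\Lambda\cap v^\perp\to(\NS(N),q)$.
\end{enumerate}
\end{thm}

A Fourier--Mukai transform identifies $M$ with a moduli space of twisted
Gieseker stable sheaves. For the latter, see also \cite[Appendix~A]{DMMN}.

\begin{thm}[{\cite[Thm.~1.1]{BM1}}]\label{thm:BM}
Let $\cE$ be a family of semi-stable objects with Mukai vector $v$ and a fixed
phase, over a smooth projective curve. If $Z$ is the central charge, then
$\operatorname{Im}\bigl(-Z(\mathbf Rp_{X*}\cE)/Z(v)\bigr)\ge0$.
\end{thm}

\begin{thm}[{\cite{Mu1}, \cite{Y2}}]\label{thm:Mukai}
Let $u\in\Lambda$ be primitive and isotropic. There are an abelian surface $Y$, a
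Brauer class $\alpha$ and a Fourier--Mukai equivalence
$\Phi:\bD(X)\to\bD(Y,\alpha)$ such that the objects $\Phi^{-1}(\C_y)$
$(y\in Y)$ form a flat twisted family of sheaves with Mukai vector $\pm u$.
\end{thm}

\section{Stability conditions over the positive cone.}\label{sect:cone}

\subsection{Walls and chambers.}
For $w\in\fW$, we have $0<\langle v,w\rangle<2\ell$. So the projection of $w$ to
$v^\perp$ is a non-zero vector of $\frac1{2\ell}\Lambda$ with square greater than
$-2\ell$. Since $v^\perp$ has signature $(1,\rho)$, the walls are locally finite
in $P^+$. A \emph{chamber} is a component of their complement.

We have $\fI_1\cup\fI_2\subset\fW$, while $u^\perp\cap P^+=\emptyset$ for
$u\in\fI_0$. Thus $\cD$ is an open convex cone, locally polyhedral in $P^+$.
Each point of $\overline\cD\cap P^+$ is in the closure of a chamber contained in
$\cD$. We say that $u\in\fI_1\cup\fI_2$ \emph{defines a facet} if
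$\overline\cD\cap P^+\cap u^\perp$ spans $v^\perp\cap u^\perp$.
The half-spaces of the facets cut $\overline\cD$ out of $\overline{P^+}$.

For $u\in\fI_r$ ($r=1,2$), we set $d_u:=v-\frac{2\ell}{r}u\in\Lambda\cap v^\perp$.
Then $\langle d_u^2\rangle=-2\ell$ and
$v^\perp\cap d_u^\perp=v^\perp\cap u^\perp$.
The next two computations follow \cite[sect.~4.3]{Y}.

\begin{lem}\label{lem:lattice}
Let $u\in\fI_r$ and $u'\in\fI_{r'}$, where $r,r'\in\{1,2\}$.
\begin{enumerate}
\item[(1)] $d_u$ is primitive.
\item[(2)] If $u\ne u'$ and both are orthogonal to some $x\in P^+$, then $r=r'=2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\langle d_u,u\rangle=r$, we only have to exclude that $r=2$ and
$2\mid d_u$. In that case $4\mid\langle d_u^2\rangle$, so $\ell$ is even and $2$
divides $v=d_u+\ell u$, which is absurd.

(2) The vectors $d_u\ne d_{u'}$ lie in the negative definite space
$v^\perp\cap x^\perp$. Hence
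\[
-2\ell<\langle d_u,d_{u'}\rangle
=-2\ell+\tfrac{4\ell^2}{rr'}\langle u,u'\rangle\le2\ell .
\]
Thus $0<\ell\langle u,u'\rangle\le rr'$, and $\ell\ge3$ forces $rr'=4$.
\end{proof}

\begin{lem}\label{lem:JH}
Let $\sigma\in\Stab(X)^*$ have central charge $\zeta+\sqrt{-1}x$, where
$x\in P^+$, $\zeta\in x^\perp$, $\langle\zeta^2\rangle>0$ and
$\langle\zeta,v\rangle>0$. Let $w$ be the Mukai vector of a stable factor of a
strictly $\sigma$-semi-stable object with Mukai vector $v$.
Then $w\in\fW\cap x^\perp$. If $k:=\langle w,v-w\rangle\le2$, then $x$ is
orthogonal to a member of $\fI_r$ for some $1\le r\le k$.
\end{lem}

\begin{proof}
All stable factors have positive real central charge. By (S3), their Mukai
vectors lie in the closed positive cone of $x^\perp$ which contains $\zeta$.
Hence $w$ and $v-w$ are non-zero vectors of this cone. They are not
proportional, because $v$ is primitive. As $x^\perp$ has signature $(1,\rho)$,
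\[
k>\sqrt{\langle w^2\rangle\langle(v-w)^2\rangle}\ge0 .
\]
So $w\in\fW$. If $k\le2$, then one of $w$ and $v-w$ is isotropic, since $\Lambda$
is even. Its pairing with $v$ is $k$, and we take the primitive vector on its ray.
\end{proof}

\begin{prop}\label{prop:family}
There is a continuous family $\sigma_x\in\Stab(X)^*$ $(x\in P^+)$ with central
charges $v+\sqrt{-1}x$, such that $M_{(\beta,\omega)}(v)$ consists of the
$\sigma_\xi$-stable objects with Mukai vector $v$ and phase $0$.
\end{prop}

\begin{proof}
We rotate and rescale $\sigma_{(\beta,\omega)}$ so that its central charge is
\eqref{eq:xi} and the objects of $M_{(\beta,\omega)}(v)$ have phase $0$.
By (S1), we can lift the path $(1-s)\eta+sv+\sqrt{-1}\xi$ ($0\le s\le1$).
Let $\sigma_\xi$ be its end point. Since $\xi$ is general, Lemma \ref{lem:JH}
shows that no object with Mukai vector $v$ is strictly semi-stable along the
path. By (S2), the stable ones and their phases do not change.
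Since $P^+$ is convex, (S1) extends $\sigma_\xi$ to the required family.
\end{proof}

For a general $a\in P^+$, let $M_a$ be the moduli space of $\sigma_a$-stable
objects with Mukai vector $v$ and phase $0$.
By Lemma \ref{lem:JH} and (S2), Theorem \ref{thm:moduli} applies, $M_a$ depends
only on the chamber of $a$, and its objects are $\sigma_x$-semi-stable of
phase $0$ for all $x\in P^+$ in the closure of this chamber.
We then say that $a$ is \emph{adjacent} to $x$.
Let $K_a\subset M_a$ be the fiber of $\mathfrak a$ over the point
$\mathfrak a(K)$. Thus $K_\xi=K$.

\subsection{The rank of the symplectic form.}
The following lemma makes no reference to a wall.

\begin{lem}\label{lem:rank}
Let $B\subset M_a$ be an irreducible closed subvariety of codimension $c$.
There is $E\in B$ such that, for every sequence of morphisms
$0=E_0\to E_1\to\dots\to E_n=E$ in $\bD(X)$, the cones $F_i$ of
$E_{i-1}\to E_i$ satisfy
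\[
2\ell+2-2c\le\sum_{i=1}^n\dim\Ext^1(F_i,F_i).
\]
\end{lem}

\begin{proof}
Take a smooth affine variety $T$, \'etale over the smooth locus of $B$, on which
the universal complex $\cE$ is untwisted. The data $X,T,\cE$ descend to
$X_0,T_0,\cE_0$ over a countable algebraically closed field $k\subset\C$.
We choose a $k$-embedding $k[T_0]\subset\C$. It defines a point $t\in T$, and we
set $E:=\cE_t$.

A sequence as in the statement is a finite diagram of perfect complexes on
$X_0\otimes_k\C$. So it is defined over a finitely generated $k[T_0]$-subalgebra
$R\subset\C$, with last term $\cE_0\otimes_{k[T_0]}R$. After inverting an element
of $R$, we may assume that $R$ is smooth over $k[T_0]$. Then
$S:=\operatorname{Spec}(R\otimes_k\C)$ is smooth over $T$, and the inclusion
$R\subset\C$ gives a point $s\in S$ over $t$. On $X\times S$, the complex $\cE_S$
is an iterated extension of perfect complexes $\cF_i$ with $(\cF_i)_s=F_i$.

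For a perfect complex $\cF$ on $X\times S$, let $\tau(\cF)$ be the component of
$\ch_2(\cF)\in H^2(X\times S,\Omega^2_{X\times S})$ in
$H^2(X,\cO_X)\otimes H^0(S,\Omega_S^2)\cong H^0(S,\Omega^2_S)$.
Since $\ch_2$ is half the trace of the square of the Atiyah class, $\tau(\cF)_s$
is, up to a non-zero constant, the pull-back of the pairing $\tr(f\circ g)$ by the
Kodaira--Spencer map $T_sS\to\Ext^1(\cF_s,\cF_s)$
\cite[sect.~10.1, 10.3]{HL}. In particular
$\rk\tau(\cF_i)_s\le\dim\Ext^1(F_i,F_i)$.

On $\Ext^1(E,E)$, the pairing is non-degenerate by Serre duality. The
Kodaira--Spencer map of $\cE_S$ has image $T_EB$, a subspace of codimension $c$.
Hence $\rk\tau(\cE_S)_s\ge2\ell+2-2c$. The additivity of $\ch_2$ gives
$\tau(\cE_S)=\sum_i\tau(\cF_i)$, and the lemma follows.
\end{proof}

If this $E$ is strictly $\sigma_x$-semi-stable for some $x$, we apply the lemma to
a Jordan--H\"older filtration and set $v_i:=v(F_i)$. We have
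$\dim\Ext^1(F_i,F_i)=\langle v_i^2\rangle+2$ and
$2\ell=\sum_i\langle v_i,v\rangle$. Substituting these, we obtain \eqref{eq:key}.

\begin{prop}\label{prop:stable}
Let $a\in\cD$ be general.
\begin{enumerate}
\item[(1)]
Every prime divisor $D\subset K_a$ contains an object which is $\sigma_x$-stable
of phase $0$ for all $x\in\cD$.
\item[(2)]
If $a$ is adjacent to $x\in P^+$ and $x^\perp\cap\fI_1=\emptyset$, then $K_a$
contains a $\sigma_x$-stable object.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We take $E$ as in Lemma \ref{lem:rank} for the prime divisor $B=A\cdot D$
of $M_a$. Suppose that $E$ is strictly $\sigma_x$-semi-stable with $x\in\cD$.
By Lemma \ref{lem:JH}, every term on the left of \eqref{eq:key} is positive,
which contradicts $c=1$. By (S2), the set of $x\in\cD$ for which $E$ is
$\sigma_x$-stable of phase $0$ is therefore open and closed. It contains $a$, so
it is $\cD$. Finally we move $E$ into $D$ by the action of $A$.

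(2) We take $E$ for $B=M_a$. It is $\sigma_x$-semi-stable. If it were not
stable, every term on the left of \eqref{eq:key} would be non-negative by Lemma
\ref{lem:JH}, which contradicts $c=0$. We move $E$ into $K_a$ by $A$.
\end{proof}

For general $a,b\in\cD$, the intersection $K_a\cap K_b$ is open in both
varieties. By (1), it meets every prime divisor of each. So $K_a$ and $K_b$ are
isomorphic in codimension $1$. The universal complexes agree on the intersection
up to a twisted line bundle, so the isomorphism respects $\theta$.
From now on, we identify the divisors, the N\'eron--Severi lattices and the
movable cones of all these $K_a$ with those of $K$.

\begin{cor}\label{cor:nef}
Let $x\in\overline\cD\cap P^+$, and let $a\in\cD$ be adjacent to $x$.
Then $\theta(x)$ is nef on $K_a$. If $x\in\Lambda$, then a multiple of
$\theta(x)$ defines a birational morphism of $K_a$, and
$\theta(x)\in\Mov(K)$. In particular
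$\theta(\overline\cD)\subset\overline{\Mov(K)}$.
\end{cor}

\begin{proof}
Let $C\to K_a$ be a morphism from a smooth projective curve. The twist of $\cE$
is trivial on $C$. By Riemann--Roch and Theorem \ref{thm:BM} for $\sigma_x$,
\[
\theta(x)\cdot C=-\langle x,v(\mathbf Rp_{X*}\cE_C)\rangle\ge0 .
\]
The second claim follows from (H2), and the last one from the density of the
rational points.
\end{proof}

Together with (H1), this gives
\begin{equation}\label{eq:eff}
q(D,\theta(z))\ge0\quad\text{for every effective divisor $D$ and every
$z\in\overline\cD$.}
\end{equation}

\section{Fourier--Mukai transforms and the movable cone.}\label{sect:FM}

\subsection{The transform attached to an isotropic vector.}

\begin{lem}\label{lem:FM}
Let $u$ belong to $\fI_1\cup\fI_2$ or to $\fI_0\cap\overline{P^+}$.
After a shift of the equivalence $\Phi$ of Theorem \ref{thm:Mukai}, the objects
$F_y:=\Phi^{-1}(\C_y)$ have Mukai vector $u$, and for all $x\in P^+$ they are
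$\sigma_x$-stable of phase
\[
\tfrac1\pi\arg\bigl(\langle v,u\rangle+\sqrt{-1}\langle x,u\rangle\bigr)
\in(-\tfrac12,\tfrac12].
\]
Moreover, there is a semi-rigid $\alpha$-twisted vector bundle $V$ on $Y$.
\end{lem}

\begin{proof}
Before the shift, the $F_y$ are sheaves. Take a line bundle $L$ on $X$ so
negative that $\Ext^i(L,F_y)=0$ for all $i>0$ and $y\in Y$.
Then $V:=\Phi(L)$ is a semi-rigid vector bundle. As $\rk V>0$, Serre duality gives
non-zero morphisms $L\to F_y$ and $F_y\to L[2]$. These objects are stable by (S3),
and they are not isomorphic. So the phases of the $F_y$ lie in an open interval
of length $2$. Being congruent modulo $2$, they are equal
(this argument is from \cite[Lem.~2.3]{HMS}).
A shift gives the stated Mukai vector and phase for one $x$, and continuity gives
the phase for all $x$.
\end{proof}

Applying $\Phi$ to $\cE$, we get a twisted perfect complex $\Phi(\cE)$ on
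$Y\times K_a$. Its derived fiber at $(y,E)$ is
\begin{equation}\label{eq:fiber}
\mathbf R\!\Hom(E,F_y)^\vee\cong\mathbf R\!\Hom(F_y,E)[2].
\end{equation}
Let $p:Y\times K_a\to K_a$ be the projection.

\subsection{The facets.}

\begin{prop}\label{prop:facet}
If $u\in\fI_r$ $(r=1,2)$ defines a facet, then $K$ contains a prime divisor $D_u$
of class $\pm\frac2r\theta(d_u)$.
\end{prop}

\begin{proof}
We take a point $x\in P^+$ of the facet and $a\in\cD$ adjacent to $x$, and work on
$K_a$. The complex $\cH:=\Phi(\cE)[-1]$ has rank $r$.

\emph{Step 1: a two-term complex.}
For $\sigma_x$, each $E\in K_a$ is semi-stable and each $F_y$ is stable, all of
phase $0$. By \eqref{eq:fiber}, the fibers of $\cH$ lie in degrees $-1,0,1$,
and the outer cohomology groups are $\Hom(F_y,E)$ and $\Hom(E,F_y)^\vee$.
Both vanish unless $F_y$ is one of the finitely many $\sigma_x$-stable factors of
$E$. For $\sigma_a$, the phases of $E$ and $F_y$ differ, so one of the two groups
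vanishes for all $(y,E)$. Hence one of $\cH$ and $\cH^\vee$ is a complex of
twisted vector bundles
\[
\cG=[V_{-1}\to V_0],\qquad\rk V_0-\rk V_{-1}=r .
\]
Let $\Sigma\subset Y\times K_a$ be the subscheme defined by the maximal minors.
It is finite over $K_a$, and $p(\Sigma)$ contains no $\sigma_x$-stable object.

\emph{Step 2: a Chern class.}
We set $\kappa(\cH):=\ch(\cH)\exp(-c_1(\cH)/r)$, and likewise for $\cG$.
Let $\kappa_3$ denote the part in $H^6$. We claim that
\begin{equation}\label{eq:class}
\theta(d_u)=r\,p_*\kappa_3(\cH)=\pm r\,p_*\kappa_3(\cG).
\end{equation}
We compute modulo $H^{\ge3}(K_a)$. Since $H^1(K_a)=0$, we have
$\ch(\cE)=v+\varepsilon$ and $\ch(\cH)=\psi(v)+\psi(\varepsilon)$. Here
$\psi:H^{2*}(X,\Q)\to H^{2*}(Y,\Q)$ is the isometry induced by $\Phi[-1]$, and
$\psi(u)=(0,0,-1)$. Write $c_1(\cH)/r=c'+c''$ with $c'\in H^2(Y,\Q)$ and
$c''\in H^2(K_a,\Q)$. Multiplication by $\exp(-c')$ replaces $\psi$ with another
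isometry taking $u$ to $(0,0,-1)$. Multiplication by $\exp(-c'')$ replaces
$\varepsilon$ with $\varepsilon-v\otimes c''$, which does not change $\theta$.
After these replacements,
\[
\psi(v)=(r,0,-\ell/r),\qquad\psi(d_u)=(r,0,\ell/r),\qquad
\psi(\varepsilon)=(0,\,*\,,p_*\kappa_3(\cH)).
\]
Now $\theta(d_u)=-\langle\psi(d_u),\psi(\varepsilon)\rangle$ gives \eqref{eq:class}.

\emph{Step 3: the case $r=2$.}
By Lemma \ref{lem:lattice} (2) and Proposition \ref{prop:stable} (2), we have
$p(\Sigma)\ne K_a$. So $\Sigma$ is empty or has the expected codimension $3$,
and $[\Sigma]=c_3(\cG)$ by the Porteous formula \cite[Thm.~14.4]{F}.
In rank $2$, the class $c_3$ is invariant under twisting, and it equals $2\ch_3$
when $c_1=0$. Thus $c_3(\cG)=2\kappa_3(\cG)$. By \eqref{eq:class}, the effective
divisor $D_u:=p_*[\Sigma]$ has class $\pm\theta(d_u)$.

Since $q(D_u,\theta(\cdot))$ vanishes on the facet, \eqref{eq:eff} shows that the
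same holds for every component of $D_u$. So the class of each component is a
positive rational multiple of $[D_u]$. As $[D_u]$ is primitive by Lemma
\ref{lem:lattice} (1), $D_u$ is prime.

\emph{Step 4: the case $r=1$.}
Here $\Sigma$ has codimension at least $2$. By the Hilbert--Burch theorem,
$\cG\cong I_\Sigma\otimes\det\cG$, and $\Sigma$ is Cohen--Macaulay of pure
codimension $2$. So $\Sigma$ is flat over $K_a$, and
$\kappa(\cG)=\ch(I_\Sigma)$. The degree of $\Sigma\to K_a$ is $\ell$, since
$\psi(v)=(1,0,-\ell)$. We get a morphism $j:K_a\to\Hilb^\ell_Y$.

The line bundle $\det\cG$ trivializes the twist. Morphisms from $K_a$ to
$\Pic(Y)$ and to $Y$ are constant. The first fact shows that $j(E)$ determines
$\Phi(E)$, so that $j$ is injective. The second shows that $j$ maps into a fiber
$N$ of the sum map. Both $K_a$ and $N$ are smooth projective varieties of
dimension $2\ell-2$, so $j:K_a\to N$ is an isomorphism. By Riemann--Roch and
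\eqref{eq:class}, the prime divisor of (H3) has class
$-2c_1(p_*\cO_\Sigma)=2p_*\ch_3(I_\Sigma)=\pm2\theta(d_u)$.
\end{proof}

\subsection{The isotropic rays.}

\begin{prop}\label{prop:isotropic}
For $u\in\fI_0\cap\overline\cD$, the base locus of $|\theta(u)|$ on $K$ has
codimension at least $2$.
\end{prop}

\begin{proof}
For $\sigma_\xi$, the objects of $K$ have phase $0$ and the $F_y$ have phase
$\frac12$. By \eqref{eq:fiber}, $\Phi(\cE)$ is a complex $V_{-1}\to V_0$ of twisted
vector bundles of the same rank. On $\{y\}\times K$, the determinant of this map
is a section $s_y$ of an untwisted line bundle, whose class is $\theta(u)$ by
Riemann--Roch. We have $s_y(E)\ne0$ if and only if $\Hom(E,F_y)=0$.

Given a prime divisor $D\subset K$, we take $E\in D$ as in Proposition
\ref{prop:stable} (1). It is enough to find $y$ with $\Hom(E,F_y)=0$.
If there is none, then the top cohomology sheaf $H^0(\Phi(E))$ has positive rank.
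So it has a non-zero morphism to $V(m)$ for $m\gg0$, where $V$ is the bundle of
Lemma \ref{lem:FM} and $\cO_Y(1)$ is ample.
We set $Q:=\Phi^{-1}(V(m))$. There are non-zero morphisms
\[
E\to Q,\qquad Q\to F_y .
\]
For every $x\in\cD$, the three objects are $\sigma_x$-stable, by the choice of $E$
and (S3). Hence the phase of $Q$ lies in $[0,\frac12]$, and
$\langle x,v(Q)\rangle\ge0$. Letting $x$ tend to $u$, we get
\[
0\le\langle u,v(Q)\rangle=-\chi(Q,F_y)=-\rk V,
\]
which is a contradiction.
\end{proof}

\subsection{The movable cone of $K$.}

\begin{thm}\label{thm:main}
Let $v$ be primitive with $\langle v^2\rangle\ge6$, and assume that $\xi$ is
general.
\begin{enumerate}
\item[(1)]
$\overline{\Mov(K)}=\theta(\overline\cD)$ and
$\theta(\Lambda\cap\overline\cD)\subset\Mov(K)$.
\item[(2)]
Let $u\in\fI_r$ $(r=1,2)$, and let $x\in\Lambda\cap\overline\cD\cap u^\perp$
satisfy $\langle x^2\rangle>0$.
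\begin{enumerate}
\item[(a)]
A multiple of $\theta(x)$ defines a birational morphism $f$ from a birational
model $K_{(\beta',\omega')}(v)$ of $K$, and $f$ contracts a divisor.
\item[(b)]
The class in $\NS(K)$ of each prime divisor contracted by $f$ is primitive if
$r=2$, and twice a primitive class if $r=1$.
\item[(c)]
If $u^\perp$ is the only wall through $x$, then the exceptional locus of $f$ is
one prime divisor, of class $\pm\frac2r\theta(d_u)$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
(1) Corollary \ref{cor:nef} and Proposition \ref{prop:isotropic} give
$\theta(\Lambda\cap\overline\cD)\subset\Mov(K)$ and
$\theta(\overline\cD)\subset\overline{\Mov(K)}$.
By Proposition \ref{prop:facet} and \eqref{eq:eff},
\begin{equation}\label{eq:D}
\overline\cD=\{z\in\overline{P^+}\mid q(D_w,\theta(z))\ge0
\text{ for all $w$ defining a facet}\}.
\end{equation}
Let $\theta(z)$ be the class of a movable divisor. Then $\langle z^2\rangle\ge0$
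by (H1) and $\langle z,\xi\rangle\ge0$ by \eqref{eq:eff}, so
$z\in\overline{P^+}$. The inequalities in \eqref{eq:D} hold by (H1).
Hence $z\in\overline\cD$.

(2) We take $a\in\cD$ adjacent to $x$. By (S1), $K_a$ is of the form
$K_{(\beta',\omega')}(v)$, and Corollary \ref{cor:nef} gives $f$.
Let $w_1,\dots,w_m$ define the facets through $x$. Since $x\notin\cD$, we have
$m\ge1$. By (H2), $f$ contracts each $D_{w_i}$, which proves (a).

Conversely, let $D$ be a prime divisor contracted by $f$. The linear form
$q(D,\theta(\cdot))$ is non-negative on $\overline\cD$ and vanishes at $x$.
By \eqref{eq:D} and Farkas' lemma, $[D]=\sum_ic_i[D_{w_i}]$ with $c_i\ge0$.
As $D$ is orthogonal to $\theta(x)$, we have $q(D,D)<0$. So $q(D,D_{w_i})<0$ for
some $i$, and $D=D_{w_i}$ by (H1). By Lemma \ref{lem:lattice}, $w_i\in\fI_r$ and
$d_{w_i}$ is primitive. This proves (b).

In case (c), $D_u$ is the only contracted divisor. By Corollary \ref{cor:nef},
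$\theta(z)$ is nef on $K_a$ for all $z\in v^\perp\cap u^\perp$ near $x$.
So every contracted curve has degree $0$ on $\theta(v^\perp\cap u^\perp)$, and
these curves are numerically proportional. By the negativity lemma
\cite[Lem.~3.39]{KM}, $D_u$ is negative on one of them, hence on all.
They are therefore contained in $D_u$.
\end{proof}

\section{Relations with earlier proofs.}\label{sect:relation}

Yoshioka's proof also starts from Theorem \ref{thm:moduli}, the positivity of
$\theta(\xi)$ and the base point free theorem. The rest differs as follows.
\begin{enumerate}
\item[(1)]
It quotes the classification of walls of codimension $0$ and $1$ in
\cite[sect.~4.3]{MYY1}. This classification rests on the dimensions of the stacks
of Harder--Narasimhan filtrations and of semi-stable objects, for arbitrary and
possibly non-primitive summands of $v$, and on a case analysis.
Lemmas \ref{lem:JH} and \ref{lem:rank} replace it. They need no moduli space of
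stable factors and no count of extensions.
\item[(2)]
It takes the existence and the classes of the exceptional divisors from
\cite[sect.~4.1, 4.5]{MYY1} and \cite[Cor.~5.17]{MYY2}.
The analogous classes for $K3$ surfaces are computed in \cite{Ma2}.
Here \eqref{eq:class} gives the class for both kinds of facets. For $r=2$, it also
shows that the divisor is non-empty, reduced and irreducible.
\item[(3)]
For an isotropic ray, it studies the walls near the ray, passes to twisted
one-dimensional sheaves and uses the support morphism.
Proposition \ref{prop:isotropic} uses the classical determinantal sections and one
comparison of phases. Related vanishing theorems for a general stable sheaf are
proved in \cite{CNY}.
\item[(4)]
It shows by explicit equations that $(\beta,\omega)\mapsto\xi$ reaches every ray
of $P^+$. Proposition \ref{prop:family} uses Bridgeland's covering map instead, in
the manner of \cite{BM2}.
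\end{enumerate}
The longer arguments of \cite{Y} also determine the nef cones and construct
Lagrangian fibrations. These are separate results, which we neither use nor
reprove.

A second route is explained in \cite[sect.~6]{Y}. It combines Markman's
description of the movable cone \cite{Ma1} with the classification of monodromy
orbits of exceptional classes and an example for each orbit, as in \cite{Ma2}.
It gives the interior of the cone, and the isotropic rays need a further argument.
The semi-ampleness of nef isotropic classes is now the subject of the general
hyperk\"ahler SYZ theorem of \cite{EM} and \cite{OAI}.
The proof above uses neither that theorem, nor monodromy, nor the Torelli theorem.

\begin{thebibliography}{DMMN}

\bibitem[BM1]{BM1}
A.~Bayer, E.~Macr\`i,
\emph{Projectivity and birational geometry of Bridgeland moduli spaces},
J. Amer. Math. Soc. \textbf{27} (2014), 707--752.

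\bibitem[BM2]{BM2}
A.~Bayer, E.~Macr\`i,
\emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones,
Lagrangian fibrations}, Invent. Math. \textbf{198} (2014), 505--590.

\bibitem[B]{B}
A.~Beauville,
\emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle},
J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem[Bo]{Bo}
S.~Boucksom,
\emph{Divisorial Zariski decompositions on compact complex manifolds},
Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004), 45--76.

\bibitem[Br1]{Br1}
T.~Bridgeland, \emph{Stability conditions on triangulated categories},
Ann. of Math. \textbf{166} (2007), 317--345.

\bibitem[Br2]{Br2}
T.~Bridgeland, \emph{Stability conditions on K3 surfaces},
Duke Math. J. \textbf{141} (2008), 241--291.

\bibitem[CNY]{CNY}
I.~Coskun, H.~Nuer, K.~Yoshioka,
\emph{Weak Brill--Noether on abelian surfaces}, arXiv:2408.06095.

\bibitem[DMMN]{DMMN}
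Y.~Dutta, D.~Mattei, S.~Muller, H.~Nuer,
\emph{Finite order symplectic birational self-maps on Kummer-type manifolds},
arXiv:2605.08062.

\bibitem[EM]{EM}
P.~Engel, M.~Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

\bibitem[F]{F}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[HL]{HL}
D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves},
2nd ed., Cambridge Univ. Press, 2010.

\bibitem[HMS]{HMS}
D.~Huybrechts, E.~Macr\`i, P.~Stellari,
\emph{Stability conditions for generic K3 categories},
Compos. Math. \textbf{144} (2008), 134--162.

\bibitem[HS]{HS}
D.~Huybrechts, P.~Stellari, \emph{Equivalences of twisted K3 surfaces},
Math. Ann. \textbf{332} (2005), 901--936.

\bibitem[Ka]{Ka}
D.~Kaledin, \emph{Symplectic singularities from the Poisson point of view},
J. Reine Angew. Math. \textbf{600} (2006), 135--156.

\bibitem[KM]{KM}
J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties},
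Cambridge Univ. Press, 1998.

\bibitem[Ma1]{Ma1}
E.~Markman,
\emph{A survey of Torelli and monodromy results for holomorphic-symplectic
varieties}, in: Complex and differential geometry, Springer, 2011, 257--322.

\bibitem[Ma2]{Ma2}
E.~Markman,
\emph{Prime exceptional divisors on holomorphic symplectic varieties and monodromy
reflections}, Kyoto J. Math. \textbf{53} (2013), 345--403.

\bibitem[MYY1]{MYY1}
H.~Minamide, S.~Yanagida, K.~Yoshioka,
\emph{Fourier--Mukai transforms and the wall-crossing behavior for Bridgeland's
stability conditions}, arXiv:1106.5217.

\bibitem[MYY2]{MYY2}
H.~Minamide, S.~Yanagida, K.~Yoshioka,
\emph{Some moduli spaces of Bridgeland's stability conditions},
Int. Math. Res. Not. (2014), no.~19, 5264--5327.

\bibitem[Mu1]{Mu1}
S.~Mukai, \emph{Semi-homogeneous vector bundles on an abelian variety},
J. Math. Kyoto Univ. \textbf{18} (1978), 239--272.

\bibitem[Mu2]{Mu2}
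S.~Mukai,
\emph{Symplectic structure of the moduli space of sheaves on an abelian or K3
surface}, Invent. Math. \textbf{77} (1984), 101--116.

\bibitem[Mum]{Mum}
D.~Mumford, \emph{Rational equivalence of $0$-cycles on surfaces},
J. Math. Kyoto Univ. \textbf{9} (1969), 195--204.

\bibitem[OG]{OG}
K.~O'Grady, \emph{Moduli of sheaves and the Chow group of K3 surfaces},
arXiv:1205.4119.

\bibitem[OAI]{OAI}
OpenAI, \emph{The strong hyperk\"ahler SYZ conjecture}, preprint, 2026,
github.com/openai/math.

\bibitem[Y]{Y}
K.~Yoshioka,
\emph{Bridgeland's stability and the positive cone of the moduli spaces of stable
objects on an abelian surface}, arXiv:1206.4838.
Numbers refer to the version whose introduction is section~1.

\bibitem[Y1]{Y1}
K.~Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces},
Math. Ann. \textbf{321} (2001), 817--884.

\bibitem[Y2]{Y2}
K.~Yoshioka, \emph{Moduli spaces of twisted sheaves on a projective variety},
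Adv. Stud. Pure Math. \textbf{45} (2006), 1--30.

\end{thebibliography}

\end{document}
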